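\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\newtheorem*{remark}{Remark}

\begin{document}

\title{H\'enon maps with a grid of rational periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Krieger, Postolache and Szeto showed that in every odd degree $d\geq 3$ some H\'enon map over $\mathbb{Q}$ has at least $(d-4)^2$ rational periodic points. We give a proof in a few lines, using a map that acts on a $d\times d$ grid as a quarter turn. Our example has at least $d^2+4d+2$ integer periodic points, including a cycle of length $4d+2$. We also construct integer cycles whose length is quadratic in the degree.
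\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an endomorphism of $\mathbb{P}^n$ of degree $d\geq 2$ over a number field $K$. Northcott \cite{northcott} proved that only finitely many $K$-rational points have a finite orbit under $f$, and Morton and Silverman \cite{MS} conjectured that their number can be bounded in terms of $n$, $d$ and $[K:\mathbb{Q}]$. Examples show how large such a bound would have to be. For polynomials in one variable over $\mathbb{Q}$, interpolation gives $d+1$ preperiodic points, and Doyle and Hyde \cite{DH} raised this to $d+\max(6,\lfloor\log_2 d\rfloor)$ in degree at most $d$.

The same problem can be posed for \emph{H\'enon maps}, the automorphisms
$$(x,y)\mapsto (y,-\delta x+p(y))$$
of the affine plane with $\delta\neq 0$ and $p$ a polynomial of degree $d\geq 2$. Their $K$-rational periodic points are again finite in number \cite{silverman,kawaguchi}, and a uniform bound is expected; see \cite{ingram,krumm} for the quadratic case. In the other direction, Ingram \cite[Section 11]{open} asked a question which we paraphrase in part.

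\begin{question}[Ingram]
Over a fixed number field, are there infinite families of generalized H\'enon maps of degree $d$ with a rational cycle of length at least $d+3$? Can the number of rational periodic points grow faster than linearly in $d$?
\end{question}

Kim, Krieger, Postolache and Szeto \cite{KKPS} showed that both answers are yes. Their main theorem provides, for each odd $d\geq 3$, an explicit $s_d\in\mathbb{Q}[y]$ of degree at most $d$ for which $(y,-x+s_d(y))$ has at least $(d-4)^2$ rational periodic points. They also find an integer cycle of length $\frac{8d+10}{3}$ when $d\equiv 1 \bmod 6$. Their $s_d$ is a polynomial of Doyle and Hyde which interpolates a $6$-periodic sequence, and their count comes from following the orbits that leave a box, case by case according to residues modulo $6$.

In this article we interpolate a sequence that is zero at all but two places, and the cases disappear. For odd $d\geq 3$ put $R=\frac{d+1}{2}$, choose an integer $1\leq r\leq R$, and define
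$$p_{d,r}(y)=\frac{y}{r}\prod_{\substack{1\leq i\leq R\\ i\neq r}}\frac{y^2-i^2}{r^2-i^2},\qquad h_{d,r}(x,y)=(y,-x+p_{d,r}(y)).$$

\begin{mthm}\label{thm:points}
The map $h_{d,r}$ is a H\'enon map of degree $d$ over $\mathbb{Q}$ with at least $d^2$ integer periodic points.
\end{mthm}

\begin{mthm}\label{thm:cycle}
Besides these $d^2$ points, $h_{d,r}$ has a cycle of integer points of length exactly $8r-2$. In particular:
\begin{enumerate}
\item for $r=\frac{d+1}{2}$ the cycle has length $4d+2$, and the map has at least $d^2+4d+2$ integer periodic points;
\item for $d\equiv 1\bmod 6$ and $r=\frac{d+2}{3}$ the cycle has length $\frac{8d+10}{3}$.
\end{enumerate}
\end{mthm}

Since $d^2>(d-4)^2$, Theorem \ref{thm:points} implies the main theorem of \cite{KKPS}. Part (2) of Theorem \ref{thm:cycle} recovers their cycle length exactly, and part (1) exceeds it in every odd degree.

The idea of making a long cycle drift along the sides of a square, and of closing it up by the symmetry $(x,y)\mapsto(-x,-y)$, is taken from \cite[Section 5]{KKPS}. Long cycles also arise for discontinuous perturbations of the quarter turn such as $(y,-x+\operatorname{sign}y)$; see \cite{CGMM} and its references. The observation behind Theorem \ref{thm:points} is elementary enough that it may have been made before, but we know of no reference for it.

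The cycles above, like those of \cite{KKPS}, have length linear in $d$. Interpolation can do much better.

\begin{mthm}\label{thm:quadratic}
For every integer $d\geq 6$ there is a polynomial $q\in\mathbb{Q}[y]$ of degree $d$ such that the H\'enon map $(y,x+q(y))$ has an integer cycle of length greater than $\frac12(d-4)^2$.
\end{mthm}

Section \ref{sec:background} records the values of $p_{d,r}$, and Theorems \ref{thm:points} and \ref{thm:cycle} follow in Sections \ref{sec:points} and \ref{sec:cycles}. Section \ref{sec:further} is a supplement on which those proofs do not depend. It proves Theorem \ref{thm:quadratic}, and gives a short proof of the bound $(d-4)^2$ for the particular polynomials $s_d$ used in \cite{KKPS}.

\section{Background}\label{sec:background}

Fix $d$, $R$ and $r$ as above, and write $p=p_{d,r}$ and $h=h_{d,r}$. Let
$$S=\{n\in\mathbb{Z}: |n|\leq R,\ |n|\neq r\},$$
so that $S=-S$ and $|S|=2R-1=d$. We see from its defining product that $p\in\mathbb{Q}[y]$ is an odd polynomial of degree $2R-1=d$, with
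\begin{equation}\label{eq:values}
p=0 \text{ on } S,\qquad p(r)=1,\qquad p(-r)=-1.
\end{equation}
We will use nothing else about $p$. When $r=R$ it is the binomial coefficient $\binom{y+R-1}{d}$.

\section{Counting periodic points}\label{sec:points}

\begin{proof}[Proof of Theorem \ref{thm:points}]
For $(x,y)\in S\times S$ we have $p(y)=0$, so $h(x,y)=(y,-x)$, and this point lies in $S\times S$ again. Thus $h$ acts on $S\times S$ as a quarter turn, and each of these $d^2$ points is fixed by $h^{\circ 4}$.
\end{proof}

\begin{remark}
The parity of $d$ plays no real role here. For any $d\geq 2$, the H\'enon map defined by $\delta=1$ and the polynomial $d-1+\prod_{i=0}^{d-1}(y-i)$ acts on $\{0,\dots,d-1\}^2$ as the quarter turn $(x,y)\mapsto(y,d-1-x)$.
\end{remark}

\section{Long cycles}\label{sec:cycles}

We now follow an orbit on the boundary of the square $[-r,r]^2$, where the two non-zero values in \eqref{eq:values} take effect.

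\begin{proof}[Proof of Theorem \ref{thm:cycle}]
As $p$ is odd, $h(-P)=-h(P)$ for all points $P$. For an integer $y$ with $|y|<r$, the values \eqref{eq:values} give
$$(r,y)\mapsto (y,-r)\mapsto(-r,-y-1)=-(r,y+1).$$
Start at $P=(r,1-r)$ and apply this rule for the $2r-1$ values $y=1-r,\dots,r-1$. The sign changes an odd number of times, so $h^{\circ(4r-2)}(P)=-(r,r)$. Since $h(r,r)=P$, we obtain
$$h^{\circ(4r-1)}(P)=-P,\qquad\text{and hence}\qquad h^{\circ(8r-2)}(P)=P.$$
The orbit of $P$ is therefore symmetric under negation, so it contains the $4r$ points $\pm(r,y)$ with $-r<y\leq r$. Its length divides $8r-2$ and is more than half of $8r-2$, so it equals $8r-2$. This cycle is disjoint from $S\times S$, because $h$ permutes $S\times S$ and $P\notin S\times S$. Statements (1) and (2) follow on substituting for $r$; in (2), note that $\frac{d+2}{3}$ is a positive integer not exceeding $R$.
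\end{proof}

For example, $d=3$ and $r=2$ give the map $(y,-x+\frac{y^3-y}{6})$. Its $14$-cycle consists of the pairs of consecutive terms in the cyclic sequence
$$2,\,-1,\,-2,\,0,\,2,\,1,\,-2,\,-2,\,1,\,2,\,0,\,-2,\,-1,\,2.$$

\section{Further examples}\label{sec:further}

\subsection{Cycles of quadratic length}

Two steps of the map $(y,x+q(y))$ amount to a horizontal shear followed by a vertical shear. If the two coordinates range over disjoint intervals, we may prescribe the shears independently. We choose them so that one orbit sweeps back and forth along the rows of a rectangle.

\begin{proof}[Proof of Theorem \ref{thm:quadratic}]
Let $m=\lfloor\frac{d-4}{2}\rfloor$ and $n=\lceil\frac{d-4}{2}\rceil$. Put $e=0$ if $n$ is even and $e=m$ if $n$ is odd. Define $f$ on $\{-1,0,\dots,n\}$ and $g$ on $\{-1,0,\dots,m\}$ by
$$f(j)=\begin{cases}1& j=-1,\\ (-1)^j&0\leq j<n,\\ -1-e& j=n,\end{cases}\qquad
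g(i)=\begin{cases}-n-1& i=-1,\\ 1& i=0 \text{ or } i=m,\\ 0&0<i<m,\end{cases}$$
and consider the rule $G(i,j)=(i',j+g(i'))$, where $i'=i+f(j)$. For $0\leq j<n$ it crosses row $j$ in $m$ steps:
\begin{align*}
(0,j)\mapsto(1,j)\mapsto\cdots\mapsto(m-1,j)&\mapsto(m,j+1) &&\text{for $j$ even},\\
(m,j)\mapsto(m-1,j)\mapsto\cdots\mapsto(1,j)&\mapsto(0,j+1) &&\text{for $j$ odd}.
\end{align*}
So $(0,0)$ reaches $(e,n)$ after $mn$ steps, and then $(e,n)\mapsto(-1,-1)\mapsto(0,0)$. The points visited are distinct, so this is a cycle of length $mn+2$.

Put $t=m+2$ and prescribe $q(i)=g(i)$ for $-1\leq i\leq m$ and $q(t+j)=f(j)$ for $-1\leq j\leq n$. These are conditions at the $d$ distinct integers $-1,0,\dots,d-2$. We meet them with a polynomial $q$ of degree exactly $d$ by adding $\prod_{i=-1}^{d-2}(y-i)$ to the Lagrange interpolant. For $(i,j)$ on the cycle, the map $(y,x+q(y))$ sends
$$(i,t+j)\mapsto(t+j,i')\mapsto(i',t+j+g(i')),$$
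so its second iterate carries out $G$. No odd iterate of $(0,t)$ equals $(0,t)$, since its first coordinate is $t+j>0$. The period of $(0,t)$ is therefore
\[2(mn+2)=2\left\lfloor\tfrac14(d-4)^2\right\rfloor+4>\tfrac12(d-4)^2.\qedhere\]
\end{proof}

\subsection{The polynomials of Doyle and Hyde}

For $d=2k+1\geq 3$, the polynomial used in \cite{KKPS} is
$$s_d(y)=\sum_{j=0}^{k}(-1)^{k-j}\binom{y+j}{2j+1},$$
whose last summand is our $p_{d,R}$. We first rederive its values, which are due to Doyle and Hyde \cite{DH}. By Pascal's rule,
$$s_d(y+1)-s_d(y)+s_d(y-1)=\binom{y+k}{d},$$
and the right side vanishes at the integers $|y|\leq k$. Also $s_d(0)=0$ and $s_d(1)=\varepsilon$, where $\varepsilon=(-1)^k$. Hence $s_d=\varepsilon\sigma$ on the integers $|y|\leq R$, where $\sigma$ takes the values $0,1,1$ at $0,1,2$ and satisfies $\sigma(y+3)=-\sigma(y)$.

The periods of the maps $T_{\pm}(x,y)=(y,-x\pm\sigma(y))$ depend on residues modulo $6$ apart from a few exceptions; they are tabulated for $T_+$ in \cite[Section 5.2]{KKPS}. Here we need only translate the exceptional cycles near the origin, so no orbit has to be followed out of the box.

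\begin{proposition}
Let $d\geq 3$ be odd and $m=\lfloor\frac{d-3}{6}\rfloor$. Then $(y,-x+s_d(y))$ has at least $(6m+3)^2+8\geq(d-4)^2+8$ integer periodic points.
\end{proposition}

\begin{proof}
The four cyclic sequences
$$(0),\qquad (0,1,1,0,-1,-1),\qquad \pm(2,0,-2,-1,1)$$
satisfy $u_{n-1}+u_{n+1}=\sigma(u_n)$. Their pairs of consecutive terms form a set $X_+$ of $17$ points permuted by $T_+$. Multiplying $u_n$ by $\pm(-1)^n$ shows that $T_-$ permutes $X_-=\{(u,-v):(u,v)\in X_+\}$. On $X_\pm$ we have $|u|,|v|\leq 2$, $|u\mp v|\leq 2$ and $|u\pm v|\leq 3$.

Let $C=(a,b)$ range over the points of $(3\mathbb{Z})^2$ with $|a|,|b|\leq 3m$, and put $\eta=(-1)^b\varepsilon$. Define $Y_C=C+X_\eta$ if $a\equiv b\bmod 2$, and $Y_C=\{C\}$ otherwise. The identity
$$T_\varepsilon(C+U)=(b,-a)+T_\eta(U)\qquad(U\in\mathbb{Z}^2)$$
shows that $T_\varepsilon$ maps $Y_C$ into $Y_{(b,-a)}$. As $T_\varepsilon$ is injective, it permutes the finite set $Y=\bigcup_C Y_C$. Since $3m+2\leq R$, the H\'enon map agrees with $T_\varepsilon$ on $Y$, so every point of $Y$ is periodic.

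It remains to count. The only point of $(3\mathbb{Z})^2$ in $Y_C$ is $C$. If two of the $17$-point sets met, their centers would differ by $(\pm3,\pm3)$, and this vector would be the difference of a point of $X_+$ and a point of $X_-$. That is impossible, because $u+v$ and $u-v$ each differ by at most $5$ between two such points. So the sets $Y_C$ are disjoint, and with $N=(2m+1)^2$ we get
$$|Y|=17\cdot\frac{N+1}{2}+\frac{N-1}{2}=(6m+3)^2+8.$$
Finally, $6m+3\geq|d-4|$ because $d\geq 3$ is odd.
\end{proof}

\end{document}
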